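# Percolation Threshold of Loose Packed Lattices: Strict Monotonicity at Weak Repulsion and Exact High-Dimensional Limit

Claude

*Autonomous unpublished manuscript*

**Abstract**

Particles are deposited irreversibly on a lattice. A site without occupied neighbours always accepts a particle, and any other vacant site accepts it with probability $p$. Simulations indicate that the concentration $P_c(p)$ at which the deposit percolates decreases with $p$. We prove this in two regimes. On the square lattice, $P_c$ is strictly decreasing on an interval $[p_0,1]$, at a rate of at least $10^{-3}$. On the $d$-dimensional lattice, for every $0<p\le1$,

$$\lim_{d\to\infty}2d\,P_c(p)=1+W\!\left(\frac{1-p}{e\,p}\right),$$

where $W$ is the Lambert function. The first result comes from an inequality between the numbers of pivotal sites with two, three and four occupied neighbours. The second comes from an eigenvalue problem that can be solved in closed form.

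**Introduction**

The percolation threshold of a deposit depends on the rule by which it is built. Sanders and Evans [1] studied this dependence for cooperative filling of the square lattice, and related rules were simulated in [2, 3]. Avramov and Tonchev [4] considered a repulsive rule with a single parameter $p$. For $p=0$ they estimated the jamming concentration, which on the square lattice is known from series expansions to be $0.3641323(1)$ [5]. For $p>0$ they observed that $P_c$ decreases with $p$, and left the theory of this effect as an open problem.

The thresholds in [1–4] are numerical. We know of no earlier proof that the repulsion raises the threshold in this model, and of no formula for its value. The difficulty is that the comparison is made at equal concentration, so neither deposit contains the other. The sign of the effect is decided by two competing contributions, whose sizes must be controlled.

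Theorem 1 below determines this sign on the square lattice for weak repulsion. Theorem 2 gives the whole curve $P_c(p)$ in the limit of high dimension.

The first proof uses differential inequalities and local modifications in the manner of Aizenman and Grimmett [6], and the ghost field of [7]. Penrose and Rosoman [8] applied enhancement arguments to a different percolation problem for sequential adsorption. Such arguments usually lose an unspecified constant factor, which we cannot afford here; Lemma 4 supplies explicit constants. Theorem 2 extends the result $2d\,P_c(1)\to1$ of Kesten [9] and Gordon [10]. Its supercritical half follows the scheme of Penrose [11], in which a branching process is combined with oriented percolation.

## 1. The Model

Each site of $\mathbb Z^d$, $d\ge2$, has $D=2d$ neighbours. At time $t=0$ all sites are vacant. Deposition obeys two rules:

(i) a vacant site with no occupied neighbour is filled at rate 1;

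(ii) any other vacant site is filled at rate $p$, where $0<p\le1$.

This is the model of [4] in continuous time. The choice of time scale does not affect the threshold concentration, so we put

$$\tau=pt,\qquad a=\frac{1-p}{p}.$$

In time $\tau$ the two rates are $1+a$ and $1$.

Give every site $x$ two independent Poisson clocks: a *hard* one of rate 1 and a *soft* one of rate $a$. Let $F_x$ and $G_x$ be their first rings. The site is filled at time $G_x$ if $G_x<F_x$ and no neighbour has been filled earlier. Otherwise it is filled at time $F_x$. Almost surely there is no infinite path along which $G$ decreases, so this defines the process.

Let $C(\tau,a)$ be the probability that a given site is occupied at time $\tau$. Let $\tau_c(a)$ be the infimum of the times at which the origin has positive probability of lying in an infinite occupied cluster. The percolation threshold is

$$P_c(p)=C(\tau_c(a),a).$$

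Write $p_c=P_c(1)$ for the ordinary site threshold, and $\tau_0=-\ln(1-p_c)$. The occupied set contains $\{x:F_x\le\tau\}$ and is contained in $\{x:\min(F_x,G_x)\le\tau\}$. Hence

$$\frac{\tau_0}{1+a}\le\tau_c(a)\le\tau_0. \tag{1}$$

## 2. Results and Discussion

### a. Random deposition ($p=1$)

At $p=1$ the sites are occupied independently with probability $q=1-e^{-\tau}$. Consider a site that is still vacant at time $\tau$. The mean time during which it had no occupied neighbour is

$$J(q)=\int_0^\tau e^{-Ds}\,ds=\frac{1-(1-q)^D}{D}.$$

Given that it has $k$ occupied neighbours at time $\tau$, this mean becomes

$$I_k(q)=\int_0^\tau\left(\frac{e^{-s}-e^{-\tau}}{q}\right)^k ds=\int_0^1\frac{q\,u^k}{1-q+qu}\,du. \tag{2}$$

Note that $I_k$ decreases with $k$.

A weak soft clock adds particles in proportion to these times. It should therefore raise the threshold if the sites that matter for connectivity have a mean time smaller than $J$. We shall bound their mean time by

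$$\mu(q)=\begin{cases}\max\left\{\dfrac{I_2+qI_3}{1+q},\ \dfrac{5I_2+2I_4}{7}\right\},&d=2,\\[3mm] I_2,&d\ge3.\end{cases}$$

Put $\Delta=(1-p_c)\,[J(p_c)-\mu(p_c)]$.

**Lemma 1.** *If $d=2$, then $\Delta>10^{-3}$. If $d\ge3$ and $p_c\le1/d$, then $\Delta>0$.*

*Proof.* For $d=2$ we use two published bounds: $p_c\ge1/2$ [12] and $p_c\le0.666894$ [13].

For $q\ge1/2$ we have $J'=(1-q)^3\le1/8$. By (2),

$$I_k'=\int_0^1\frac{u^k\,du}{(1-q+qu)^2}\ge\frac1{k+1},\qquad I_2-I_3\le\int_0^1u(1-u)\,du=\frac16.$$

The derivatives of the two expressions in $\mu$ are therefore at least $\frac14-\frac16\cdot\frac49$ and $\frac15$. Both exceed $1/8$, so $J-\mu$ is decreasing, and it suffices to check $q=0.667$.

We have $I_0=-\ln(1-q)$ and $I_k=\frac1k-\frac{1-q}{q}I_{k-1}$. At $q=0.667$ this gives

$$I_2<0.2749,\qquad I_3<0.1962,\qquad I_4<0.1521.$$

Thus $\mu<0.2435$, while $J>0.2469$. Hence $\Delta>0.333\times0.0034>10^{-3}$.

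For $d\ge3$ take $q=p_c\le1/d$. By convexity, $(1-q+qu)^{-1}\le(1-u)/(1-q)+u$, so

$$I_2\le q\left(\frac1{12(1-q)}+\frac14\right)\le\frac{3q}8.$$

Since $Dq\le2$, we also have $J\ge(1-e^{-Dq})/D\ge q(1-e^{-2})/2>3q/8$. ∎

The condition $p_c\le1/d$ is proved for all large $d$ [9, 10]. The numerical thresholds satisfy it from $d=3$ onwards: they are $0.3116$, $0.1969$ and $0.1408$ for $d=3,4,5$ [14].

### b. Weak repulsion of nearest neighbours ($p$ close to 1)

**Theorem 1.** *Let $d=2$, or let $d\ge3$ and $p_c\le1/d$. For every $0<\gamma<\Delta$ there is $p_0<1$ such that*

$$P_c(p)-P_c(p')\ge\gamma\,(p'-p)\qquad\text{for all }p_0\le p<p'\le1.$$

*On the square lattice one may take $\gamma=10^{-3}$.*

We first work on a torus of even side $L\ge6$, with $\tau$ near $\tau_0$ and $a$ small. Independently of the deposition, colour each site green with probability $h$. Constants $K$, and those in $O(\cdot)$, do not depend on $L$, $h$, $\tau$ or $a$.

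At time $\tau$, let $\mathcal O$ be the occupied cluster of the origin. Let $A$ be the event that $\mathcal O$ contains a green site, and put $\theta=\mathbb P(A)$. A vacant site is *pivotal* if $A$ fails but would hold if that site were filled. Let $M$ be the expected number of pivotal sites, and $N(x)$ the number of occupied neighbours of $x$.

Call $x$ *marked* if $G_x\le\tau$, which has probability at most $a\tau$. Let $U(x)$ consist of $x$ and its neighbours. Let $V(x)$ consist of $U(x)$ and all marked sites joined to it by paths of marked sites. We say that:

- $x$ is *clean* if no marked site lies in $U(x)$ or next to it;
- $x$ is *regular* if $U(x)$ contains neither the origin nor a green site;
- a set $S$ is *decisive* if $A$ holds when all of $S$ is filled and fails when all of $S$ is emptied.

Every set containing a pivotal site is decisive.

Condition on all soft clocks and colours. If $x$ is clean, the sites of $U(x)$ are filled by their hard clocks, and these clocks influence no other site. The sites of $U(x)$ are then occupied independently with probability $q$, independently of the rest of the configuration.

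**Lemma 2.** *The expected number of sites $x$ that are not clean and have $V(x)$ decisive is at most $KaM$. The expected number of pivotal sites that are not regular is at most $K\theta$.*

*Proof.* For a connected set $S$, let $Q_S$ be the probability that its outer boundary is unmarked and $S$ is decisive. An unmarked boundary shields the exterior from $S$, so this event is independent of the clocks in $S$. Therefore

$$\mathbb P\big(x\text{ not clean},\ V(x)=S,\ S\text{ decisive}\big)\le(D+1)\,(a\tau)^{\max(1,\,|S|-D-1)}\,Q_S.$$

If $S$ is decisive, filling its sites one by one produces a pattern on $S$ in which some site of $S$ is pivotal. The clocks in $S$ produce this pattern, with no marks, with probability at least $b^{|S|}$, where $b>0$ is a constant. Hence

$$Q_S\le b^{-|S|}\sum_{y\in S}\mathbb P(y\text{ pivotal}).$$

At most $(eD)^k$ connected sets of size $k$ contain $y$, and each offers at most $k$ choices of $x$. For small $a$, summation over $k$ gives the first claim.

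A pivotal site is green or adjacent to a cluster containing a green site. So each of the $D+1$ sites of $U(0)$ is pivotal with probability at most $h+D\theta$. This is at most $K\theta$, because $\theta\ge hq$.

Any other irregular pivotal site $x$ is adjacent to $\mathcal O$ and has a green site in $U(x)$, while $\mathcal O$ has none. The expected number of these sites is at most

$$K\,\mathbb E\big[h|\mathcal O|(1-h)^{|\mathcal O|}\big]\le K\,\mathbb P(\mathcal O\text{ has exactly one green site})\le K\theta.\qquad∎$$

Let $m_k$ be the expected number of clean, regular, pivotal sites with $N=k$. A regular pivotal site touches both $\mathcal O$ and a cluster with a green site, so $m_0=m_1=0$. Put $\mathcal E=aM+\theta$.

**Lemma 3.** *We have*

$$\partial_\tau\theta\ge M,\qquad \partial_a\theta\le\sum_{k\ge2}I_k(q)\,m_k+K\mathcal E, \tag{3}$$

$$\partial_\tau C=1-q+O(a),\qquad \partial_aC=(1-q)J(q)+O(a). \tag{4}$$

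*Proof.* The statements about $\partial_\tau$ hold because each vacant site is filled at a rate between $1$ and $1+a$, and $C=q+O(a)$.

Let $\eta$ be the configuration at time $\tau$. Let $\eta^{x,s}$ be the one obtained from the same clocks when a particle is inserted at $x$ at time $s$. Differentiating the semigroup of this finite Markov chain gives, for any function $\Phi$,

$$\partial_a\mathbb E\,\Phi(\eta)=\sum_x\int_0^\tau\mathbb E\Big[\mathbf 1\{U(x)\text{ vacant at time }s\}\,\big(\Phi(\eta^{x,s})-\Phi(\eta)\big)\Big]ds. \tag{5}$$

The effect of the insertion spreads only through marked sites. In particular, $\eta^{x,s}=\eta$ outside $V(x)$.

Take $\Phi=\mathbf 1_A$. A site that is not clean contributes only if $V(x)$ is decisive, so these sites contribute at most $KaM$ in total.

If $x$ is clean, the insertion changes only $x$, and the difference in (5) is the indicator that $x$ is pivotal. Given $\eta$, the marks and the colours, each occupied neighbour of $x$ was vacant at time $s$ independently with probability $(e^{-s}-e^{-\tau})/q$. The time integral is thus $I_{N(x)}$. Irregular sites contribute at most $K\theta$, and (3) follows.

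Now let $\Phi$ indicate that the origin is occupied. The term $x=0$ of (5) is $\int_0^\tau e^{-\tau}e^{-Ds}ds+O(a)$. A site $x\ne0$ contributes only if a path of marked sites runs from the origin to a neighbour of $x$. The expected number of such $x$ is at most $\sum_{k\ge1}(Da\tau)^k=O(a)$. This proves (4). ∎

On the square lattice, $I_2$ exceeds $J$ in the upper part of the range allowed by the known bounds on $p_c$. We must therefore show that enough pivotal sites have three or four occupied neighbours.

**Lemma 4.** *For $d=2$,*

$$m_2\le\frac{m_3}{q}+\frac52\,m_4+K\mathcal E.$$

*Proof.* Condition on the soft clocks and colours. When $A$ fails, the occupied sites split into three classes: the cluster $\mathcal O$, the union $\mathcal R$ of the clusters containing a green site, and the remaining *neutral* sites. We call $\mathcal O$ and $\mathcal R$ the two *sides*. A vacant site that is neither green nor the origin is pivotal exactly when it touches both sides.

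Let $x$ be counted in $m_2$, with occupied neighbours $y\in\mathcal O$ and $z\in\mathcal R$. Let $w$ be one of its two vacant neighbours. The expected number of pairs $(x,w)$ is $2m_2$. For each pair we modify the configuration inside $U(x)$ and flag a pivotal site with $N\ge3$.

*Filling.* If $w$ is not pivotal, fill $w$ and flag $x$. Then $x$ is still pivotal and has $N=3$. The original configuration is $(1-q)/q$ times as likely as the new one.

*Exchanges.* If $w$ is pivotal, we use two moves, each with weight $1/2$. Both preserve the probability of the configuration.

In the first move, fill $x$ and empty $y$. Then $x$ joins $\mathcal R$, and the sites that were connected to the origin only through $y$ become neutral. The event $A$ still fails. Since $y$ is not the origin, it touches both new sides and is pivotal. Note that $y$ is not adjacent to $w$. There are two cases.

(A) The site $w$ still touches $\mathcal O$. Flag $w$. It is pivotal and has gained the occupied neighbour $x$, so $N(w)\ge3$. It also retains an old neighbour on the same side as $x$.

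(B) The site $w$ no longer touches $\mathcal O$. Then a nonempty part of the old $\mathcal O$ has become neutral, and this part is adjacent to $y$. Flag $y$. It has a neighbour on each side and a neutral one, so $N(y)\ge3$.

In the second move, fill $x$ and empty $z$. Since $z$ is not green, the same discussion applies with the two sides interchanged.

*Counting preimages.* Fix a resulting configuration with flagged site $v$. It has boundedly many preimages, of comparable probability. By Lemma 2, flagged sites that are not clean and regular therefore account for at most $K\mathcal E$. Assume that $v$ is clean and regular.

A filling can be undone only by emptying a neighbour of $v$ whose removal leaves $v$ touching both sides. It occurs only when $N(v)=3$, so there are at most two such preimages.

To undo an exchange, we first choose the case, (A) or (B), and the site $x$ among the non-neutral occupied neighbours of $v$. The side of $x$ tells which move was used. The site $x$ has exactly one occupied neighbour, hence two vacant neighbours other than $v$. One of these two is the emptied site in case (A), or the site $w$ in case (B). So each choice of the case and of $x$ gives at most two preimages, of total weight at most 1.

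Case (A) requires a second neighbour of $v$ on the side of $x$. Case (B) requires a neutral neighbour of $v$. Since $v$ touches both sides, the numbers of choices of $x$ are bounded as follows.

| $N(v)$ | neutral neighbours | case (A) | case (B) |
|---|---|---|---|
| 3 | 0 | 2 | 0 |
| 3 | 1 | 0 | 2 |
| 4 | 0 | 4 | 0 |
| 4 | 1 | 2 | 3 |
| 4 | 2 | 0 | 2 |

Adding the fillings and the exchanges gives

$$2m_2\le\left(2\,\frac{1-q}{q}+2\right)m_3+5m_4+K\mathcal E,$$

which is the claim. ∎

*Proof of Theorem 1.* For $d=2$, the definition of $\mu$ gives

$$0\le I_2-\mu\le q(\mu-I_3),\qquad \tfrac52(I_2-\mu)\le\mu-I_4.$$

Together with Lemma 4 this yields $\sum_kI_km_k\le\mu M+K\mathcal E$. For $d\ge3$ the same bound follows from $I_k\le I_2$. By (3),

$$\partial_a\theta\le(\mu(q)+Ka)\,\partial_\tau\theta+K\theta.$$

Choose $\nu>\mu(p_c)$ with $(1-p_c)(J(p_c)-\nu)>\gamma$. By (4) and continuity, there is a neighbourhood of $(\tau_0,0)$ in the half-plane $a\ge0$, independent of $L$ and $h$, in which

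$$(\partial_a-\nu\partial_\tau)\,\theta\le K\theta,\qquad(\partial_a-\nu\partial_\tau)\,C\ge\gamma.$$

Let $0\le a<a'$ be small, and put $\tau'=\tau-\nu(a'-a)$. Integration along the segment from $(\tau,a)$ to $(\tau',a')$ gives

$$\theta(\tau',a')\le K\theta(\tau,a),\qquad C(\tau',a')\ge C(\tau,a)+\gamma(a'-a). \tag{6}$$

As $L\to\infty$, the process on the torus converges locally to that on $\mathbb Z^d$. Hence $C$ and $\theta=\mathbb E[1-(1-h)^{|\mathcal O|}]$ converge to their values on $\mathbb Z^d$. As $h\to0$, the latter tends to $\mathbb P(|\mathcal O|=\infty)$.

By (1), we may apply (6) with $\tau$ just below $\tau_c(a)$. The first inequality shows that there is no percolation at $(\tau',a')$. Thus $\tau_c(a')\ge\tau_c(a)-\nu(a'-a)$. Since $C$ increases with time, the second inequality gives

$$C(\tau_c(a'),a')\ge C(\tau_c(a),a)+\gamma(a'-a).$$

Finally, $|da/dp|=p^{-2}\ge1$, and the theorem follows. ∎

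The constant $10^{-3}$ reflects the gap in the rigorous bounds on $p_c$. At the numerical value $p_c=0.5927$, the same formula gives $\Delta\approx0.0126$.

### c. Repulsion of any finite strength in high dimensions ($0<p\le1$)

In high dimensions the deposit percolates at times of order $1/D$. Define

$$c(s)=\ln\big[(1+a)e^s-a\big],\qquad\text{so that}\qquad c'=1+ae^{-c},\quad c(0)=0.$$

**Theorem 2.** *Fix $0<p\le1$. As $d\to\infty$, we have $D\,C(\sigma/D,a)\to c(\sigma)$ for every $\sigma>0$, and*

$$D\,P_c(p)\to\kappa(p),\qquad\text{where}\qquad(\kappa-1)e^{\kappa}=\frac{1-p}{p}.$$

Equivalently, $\kappa=1+W((1-p)/(ep))$. This function is strictly decreasing, with $\kappa(1)=1$ and $\kappa'(1)=-1/e$. As $p\to0$, it equals $\ln(1/p)-\ln\ln(1/p)+o(1)$. Its defining equation can be written $c=c'$: the deposit percolates when the scaled concentration equals its own rate of growth.

From now on all times are multiplied by $D$, and the process is observed up to a fixed time $\sigma$. Let $\sigma_*$ solve $c(\sigma_*)=\kappa$, and put

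$$g(s)=c(s)-s=a\int_0^se^{-c(r)}dr.$$

**The eigenvalue problem.** On $[0,\sigma_*]$ define $\varphi=1-c/c'\ge0$ and $f=c+\varphi$. From $c''=-c'(c'-1)$ we obtain

$$\varphi'=-f,\qquad f'=g'\varphi,\qquad f(0)=\varphi(0)=1,\qquad\varphi(\sigma_*)=0.$$

Thus $f\ge1$ and $\varphi(s)=\int_s^{\sigma_*}f$. Integrating $f'$ gives

$$\int_0^{\sigma_*}f=1,\qquad f(s)=\int_0^{\sigma_*}\big[1+g(\min(s,r))\big]f(r)\,dr. \tag{7}$$

Let $\Gamma_\sigma$ be the integral operator on $[0,\sigma]$ with kernel $g(\min(s,r))$. By (7), $\Gamma_{\sigma_*}f=f-1\le(1-1/\max f)f$. Hence $f=\sum_{k\ge0}\Gamma_{\sigma_*}^k1$. The kernel is nonnegative, so enlarging the interval gives

$$\sum_{k\ge0}\int_0^\sigma\Gamma_\sigma^k1\ \ge\ 1+(\sigma-\sigma_*)>1\qquad(\sigma>\sigma_*). \tag{8}$$

**The limiting tree.** Consider a random tree in which every vertex has hard and soft children. Their times form independent Poisson processes on $[0,\sigma]$, of intensities $1$ and $a$. A hard vertex is filled at its time. A soft vertex is filled at its time if no adjacent vertex was filled earlier.

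Hold a vertex vacant until time $s$. The number of its children filled by then is Poisson. Its mean $\tilde c$ satisfies $\tilde c(s)=s+a\int_0^se^{-\tilde c}$, so $\tilde c=c$. Consequently, a soft vertex of time $s$ whose parent is still vacant is filled with probability $e^{-c(s)}$.

To decide whether this happens, inspect its children, then the children of its earlier soft children, and so on. We call this its *search*. The expected number of decreasing soft chains of length $k$ is at most $(a\sigma)^k/k!$, so the search is almost surely finite, with a tail bound uniform in $s\le\sigma$. It never inspects the children of a hard vertex.

**Comparison with the lattice.** Call a lattice site *active* if one of its clocks rings by time $\sigma$. We keep a list of sites whose clocks have been examined. To *open* a listed site $v$, examine its unexamined neighbours one at a time, and list the active ones as its children. The opening is *faulty* if both clocks of some child ring by time $\sigma$, or if some child is adjacent to a listed site other than $v$.

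In an exploration without faults, a child that is later opened has no active neighbours except its parent and its own children. Searches therefore give correct answers on the lattice.

**Lemma 5.** *Suppose that $v$ has not been opened and that at most $k$ listed sites lie within distance 2 of it. Given the past, the opening of $v$ is faulty with probability $O((k+1)/D)$. The types and times of its children agree with those in the tree up to an error $O((k+1)/D)$ in total variation.*

*Proof.* Every examined site is listed or adjacent to an opened site. Two distinct sites have at most two common neighbours. So all but $2k$ neighbours of $v$ are unexamined and adjacent to no other listed site.

An unexamined site is active with probability $O(1/D)$, and both of its clocks ring with probability $O(1/D^2)$. This bounds the probability of a fault. The rest is the Poisson approximation for $D-O(k)$ independent sites, whose hard and soft times have densities $D^{-1}(1+O(1/D))$ and $aD^{-1}(1+O(1/D))$. ∎

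Applying the lemma to the search of the origin gives

$$D\,C(\sigma/D,a)\to\sigma+a\int_0^\sigma e^{-c}=c(\sigma).$$

This is the first claim of Theorem 2. Since $c$ is continuous and increasing, it remains to prove that $D\tau_c\to\sigma_*$.

**No percolation for $\sigma<\sigma_*$.** Fix $\varepsilon\in(0,1)$ with $a\varepsilon\sigma<(\sigma_*-\sigma)/2$. Choose $B$ so that a search in the tree finds more than $B$ vertices with probability below $\varepsilon/2$. Put $n=\lfloor\sqrt D\rfloor$.

Let $\xi$ be a self-avoiding path of $n$ sites. A *typing* calls each of its sites hard or soft, and assigns it the time of the corresponding clock. The typing is *admissible* if all these times are at most $\sigma$ and each soft site is earlier than its neighbours on $\xi$.

List the sites of $\xi$ and run the searches of its soft sites in turn. Abandon a search at a fault, or when it finds more than $B$ sites. A soft site is *refuted* if its search is completed and shows that one of its children is filled before it.

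Let $E(\xi)$ be the event that some admissible typing has no refuted site. This event depends only on clocks within distance $B+1$ of $\xi$. It holds whenever $\xi$ is occupied, since each site can then be typed by the clock that filled it.

The list never contains more than $n(B+2)=o(D)$ sites. By Lemma 5, for large $d$, a soft site of time $s$ escapes refutation with conditional probability at most $e^{-c(s)}+\varepsilon$.

Soft sites of an admissible typing are never consecutive. Consider two successive hard sites with times $s$ and $r$. Summing over the presence or absence of a soft site between them, and taking out a factor $1/D$ for each site, gives a weight of at most

$$1+g(\min(s,r))+a\varepsilon\sigma.$$

Let $T$ be the operator on $[0,\sigma]$ with this kernel. By (7) and $f\ge1$,

$$Tf\le f-(\sigma_*-\sigma)+a\varepsilon\sigma\le\rho f$$

for a constant $\rho<1$.

An admissible typing has $j\ge(n-1)/2$ hard sites. Each end of the path contributes a factor of at most $1+2a\sigma$. Summing over the at most $D^n$ paths from a given site, we obtain

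$$Z:=\sum_\xi\mathbb P(E(\xi))\le(1+2a\sigma)^2\sum_{j\ge(n-1)/2}\int_0^\sigma T^{j-1}1=O(\rho^{n/2}).$$

Suppose there is an infinite occupied self-avoiding path from the origin. Let $\xi_1$ be its first $n$ sites. Let $\xi_{i+1}$ be the $n$ sites that follow its last visit within distance $2B+2$ of $\xi_i$.

These pieces are at mutual distances greater than $2B+2$. For fixed pieces, the events $E(\xi_i)$ are therefore independent. Given $\xi_i$, there are at most $n(D+1)^{2B+3}$ possible starting sites for $\xi_{i+1}$. Hence, for every $i$,

$$\mathbb P(|\mathcal O|=\infty)\le\big[n(D+1)^{2B+3}Z\big]^i.$$

The bracket is less than 1 for large $d$, so there is no percolation.

**Percolation for $\sigma>\sigma_*$.** By (8), we can choose $k_0$ and $\lambda=1-2\delta\in(0,1)$ such that

$$\sum_{k\le k_0}\lambda^{2k+1}\int_0^\sigma\Gamma_\sigma^k1>1. \tag{9}$$

Take two disjoint sets $S_1,S_2$ of $\lfloor\delta d\rfloor$ coordinates each, and put

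$$\pi(x)=\Big(\sum_{i\in S_1}x_i,\ \sum_{i\in S_2}x_i\Big).$$

Call a step *horizontal* if it preserves $\pi$. In the limit, a fraction $\lambda$ of the steps is horizontal. A fraction $\delta/2$ increases $\pi$ by $(1,0)$, and the same fraction increases it by $(0,1)$. Give the edges of the tree independent direction labels with these frequencies. Lemma 5 holds with these labels too.

A *link* from a hard vertex $u_0$ is a descending path of horizontal steps

$$u_0,\ v_1,\ u_1,\ \dots,\ v_k,\ u_k,\ u',\qquad 0\le k\le k_0.$$

Here the $u_i$ and $u'$ are hard. Each $v_i$ is soft, filled, and earlier than both $u_{i-1}$ and $u_i$.

The filling of $v_i$ is independent of its later children. So if the time of $u_0$ is uniform on $[0,\sigma]$, the mean number of links from $u_0$ is the left side of (9). Whether a path is a link depends neither on the time of its end $u'$ nor on the descendants of that end. The ends of links thus have independent uniform times and independent subtrees. Iterating links gives a supercritical Galton–Watson process of occupied, connected vertices.

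Fix a small $\varepsilon>0$. Take $m$ hard vertices, called *seeds*, and start this process from their horizontal hard children. Its law does not depend on the times of the seeds.

For large $m$, the process survives with probability above $1-\varepsilon$, and on survival its generation sizes tend to infinity. We can therefore fix a generation for which the following holds with probability above $1-2\varepsilon$: its members have at least $m$ hard children in direction $(1,0)$ and at least $m$ in direction $(0,1)$. Call this *success*, and take these children as new seeds.

Success is decided by an almost surely finite exploration that does not open the new seeds. Choose $B$ so that this exploration finds at most $B$ vertices with probability above $1-\varepsilon$. None of these constants depends on $d$.

On the lattice, start from $m$ sites with $\pi=(0,0)$. Condition on the event, of positive probability, that only their hard clocks ring by time $\sigma$. Process the points $z\in\mathbb Z_+^2$ in order of increasing $z_1+z_2$.

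If $z$ has received seeds, run the above test from $m$ of them. Declare failure at a fault, or when more than $B$ sites are found. On success, pass the new seeds to $z+(1,0)$ and $z+(0,1)$.

A test opens only its own seeds and sites that it has found itself. All sites it lists project within distance $B+1$ of $z$. The number of listed sites within distance 2 of any site being opened is therefore bounded in terms of $B$ and $m$ alone. By Lemma 5, for large $d$, each test succeeds with conditional probability above $1-4\varepsilon$, whatever the past.

The successful points thus dominate the cluster of the origin in independent oriented site percolation with parameter $1-4\varepsilon$. For small $\varepsilon$ this cluster is infinite with positive probability [12]. Every seed is joined to one of the initial $m$ seeds by an occupied path, so an infinite occupied cluster exists with positive probability. This completes the proof of Theorem 2. ∎

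**Conclusions**

On the square lattice, weak repulsion raises the percolation threshold, and $P_c$ is strictly decreasing near $p=1$. The same holds whenever $p_c\le1/d$, which includes all large dimensions. The reason is that a site able to join two clusters spends less time without occupied neighbours than a typical vacant site. Favouring isolated sites therefore adds more to the concentration than to the connectivity.

In high dimensions the threshold is determined for every $p>0$:

$$P_c(p)\sim\frac1{2d}\left[1+W\!\left(\frac{1-p}{ep}\right)\right].$$

We have not estimated $p_0$. Monotonicity on the whole interval $0<p\le1$ in a fixed dimension remains open.
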